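\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{algo}{Algorithm}
\newtheorem{theo}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{On the Complexity of Envy-Free Cake Cutting\\ with Few Types of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study envy-free division of a cake into connected pieces when $n$ players
share $k$ distinct additive utility functions. For piecewise constant
densities on $m$ segments, we find an exact solution in time
$(nm)^{O(k\log n)}$ times a polynomial in the input length. Polynomial time
suffices for $k=2$. For $k=3$, quasi-polynomial time is necessary under the
exponential time hypothesis for PPAD.

The same threshold governs $\epsilon$-envy-free division when the utilities are
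given implicitly. Two types need time polynomial in $n$ and $\log(1/\epsilon)$.
With three types and a constant number of players, the problem is
PPAD-complete, and its randomized query complexity is $1/\epsilon$ up to
logarithmic factors.
\end{abstract}

\section{Introduction}

A cake, identified with the interval $[0,1]$, is to be shared among $n$ players
using $n-1$ cuts. The players value its parts differently, and nobody should
prefer another player's piece to her own. Such an envy-free division always
exists~\cite{Str80,Su}. The known proofs use a fixed point theorem, so they do
not tell us when a division can be found efficiently.

Deng, Qi and Saberi~\cite{DQS} showed that for arbitrary preferences the problem
is as hard as finding a fixed point. For three players whose utilities are
measures they gave an algorithm polynomial in $\log(1/\epsilon)$, and they asked
about more players. Such algorithms are now known for four
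players~\cite{HR} and for five~\cite{FHLT,MS}. Mackenzie and Suzuki~\cite{MS}
also prove hardness for measures when there are more players. For piecewise
constant densities written out in the input, Kawase, Roy and Sanpui~\cite{KRS}
prove PPAD-completeness.

These results are organized by the number of players. We count instead the
number $k$ of distinct utility measures, which we call \emph{types}. With one
type, we cut the cake into equal shares. (Without monotonicity, even one type
is hard~\cite{HR}.) With three types and one player of each, the algorithm
of~\cite{DQS} applies. It turns out that adding copies of those three players
makes the problem hard, but not as hard as the general problem.

We prove three results. 1) For piecewise constant densities on $m$ segments and
input length $L$, an exact envy-free division can be found in time
$(nm)^{O(k\log n)}\,\mathrm{poly}(L)$. Already for $k=3$, an algorithm running
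in time $L^{o(\log L)}$ would solve END-OF-LINE on circuits of size $s$ in time
$2^{o(s)}$. 2) With three types and a constant number of players,
$\epsilon$-envy-free division is PPAD-complete when the utilities are given by
algorithms. When they are given by oracles, it takes $1/\epsilon$ queries up to
logarithmic factors, with or without randomization. 3) With two types the problem
is easy in all three models, for any number of players.

By the first result, the explicit problem with a fixed number $k\ge3$ of types is
unlikely to be in P and unlikely to be PPAD-complete. Approximate Nash
equilibrium in bimatrix games is the best known equilibrium problem with this
kind of complexity~\cite{LMM,Rub}. The ideas are as follows.

\paragraph{A quasi-polynomial algorithm:}
Players of the same type receive the same utility, and these $k$ utilities
determine all the cuts by iterating one increasing piecewise linear map. We
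subdivide the space of utilities while doubling the number of iterations. Since
the map is increasing, each doubling needs only polynomially many hyperplanes in
each cell. The argument is modelled on the $n^{O(\log n)}$ bounds for parametric
and time-dependent shortest paths~\cite{Gus,Car,FHS}, which have also been
extended to several parameters~\cite{GaR}.

\paragraph{Hardness for three types:}
Read from left to right, the cuts carry out a computation. There is one
register, the position of the current cut. There are two inputs, the utilities
of two types. A step adds or subtracts an input, or applies a monotone map to
the register. We show that such a program can evaluate any circuit of size $s$
with $2^{O(\sqrt s)}$ steps and breakpoints. The method is to compute, copy and
uncompute, as in Bennett~\cite{Ben} and Ben-Or and Cleve~\cite{BC}. We evaluate
a Sperner coloring at nine nearby points, following the sampling technique
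of~\cite{DGP,CDT}. The numbers of players of each type then force all three
colors to appear.

\paragraph{A nearly matching bound in the oracle model:}
A measure known to precision $\epsilon$ holds about $1/\epsilon$ bits, and a
tight lower bound must use nearly all of them. We store in the measures a flow
on a hypercube whose sink is hidden by a random circulation. A program of
constant length turns this flow into a planar coloring.

\section{Flows and Colorings}

All our lower bounds start from a flow and pass through a coloring of the plane.

\begin{defi}
A map $\chi:\Z^2\to\{0,1,2\}$ is a \emph{coloring of size $N\ge1$} if
$\chi(i,j)=1$ implies $i<N$, $\chi(i,j)=2$ implies $j<N$, and $\chi(i,j)=0$
implies $i,j\ge0$. A unit square is \emph{fully colored} if its corners carry
all three colors.
\end{defi}

A \emph{grid flow} puts an integer $\alpha(a,b)$ on the arc from $(a,b-1)$ to
$(a,b)$, and an integer $\beta(a,b)$ on the arc from $(a-1,b)$ to $(a,b)$. It has
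\emph{side} $N_0$ if $\alpha(0,0)=1$ and every other arc with an end outside
$\{0,\dots,N_0-1\}^2$ carries $0$. It has \emph{capacity} $C$ if
$|\alpha|,|\beta|\le C$. The node $(a,b)$ is \emph{balanced} if
\[
\alpha(a,b)+\beta(a,b)=\alpha(a,b+1)+\beta(a+1,b).
\]
The next lemma is a version for flows of the path embeddings of~\cite{HPV,CD}.

\begin{lemm}\label{color}
Take a grid flow of side $N_0$ and capacity $C$, and an integer $w\ge13C$.
Write $a=\lfloor i/w\rfloor$ and $b=\lfloor j/w\rfloor$. There is a coloring
$\chi$ of size $wN_0$ with the following properties.
\begin{enumerate}
\item If $i,j\ge0$, then $\chi(i,j)$ is a fixed function of $i\bmod w$,
$j\bmod w$, $\alpha(a,b)$, $\alpha(a,b+1)$ and $\beta(a,b)$. Otherwise
$\chi(i,j)$ is $1$ if $3i<2w$, and $2$ if not.
\item If the unit square with lower left corner $(i,j)$ is fully colored, then
$i,j\ge0$ and $(a,b)$ is not balanced.
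\end{enumerate}
\end{lemm}
The proof is in Appendix A.1.

\subsection{Flows from END-OF-LINE}\label{eol}

An instance of END-OF-LINE consists of circuits $S,P$ of total size $s$ that map
$\{0,\dots,N_0-1\}$ to itself. There is an edge $v\to v'$ when $S(v)=v'\ne v$ and
$P(v')=v$. Vertex $0$ has an outgoing edge and no incoming edge. The task is to
find another vertex whose in-degree and out-degree differ. This is the defining
complete problem of PPAD~\cite{Pap}. The exponential time hypothesis for PPAD
says that it requires time $2^{s/\mathrm{polylog}(s)}$~\cite{BPR,Rub}.

For each edge $v\to v'$, send one unit vertically from $(v,v)$ to $(v,v')$ and
then horizontally to $(v',v')$. Add the unit $\alpha(0,0)=1$. Column $v$ carries
only the edge leaving $v$, and row $v'$ only the edge entering $v'$. So this
grid flow has capacity $1$, and the flow on an arc is computed by a constant
number of comparisons and evaluations of $S$ and $P$. The unbalanced nodes with
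$a,b\ge0$ are the nodes $(v,v)$ for which $v$ is a solution.
Lemma~\ref{color} with $w=16$ gives the following.

\begin{lemm}\label{eolcolor}
From an END-OF-LINE instance of size $s$ we obtain a coloring of size
$N=2^{O(s)}$ in which every fully colored square yields a solution. On
$[-50N,50N]^2$ it is computed by a circuit of size $O(s)$, which can be built in
polynomial time.
\end{lemm}

\subsection{Hiding the sink of a flow}

Consider the hypercube of dimension $h$, with $V=2^h$ vertices. Let $\pi(v,v')$ be
the unit flow from $v$ to $v'$ that corrects the differing bits in increasing
order. For each two-dimensional face $Q$, let $\partial Q$ be a unit flow around
it. Put $Z=\sum_Q c_Q\,\partial Q$, where the $c_Q$ are independent uniform
integers in $[-h^3,h^3]$. Let $\tau$ be a uniform vertex.

\begin{lemm}\label{sink}
An algorithm that queries the flow $\pi(0,\tau)+Z$ on at most $q$ edges, and
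outputs $\tau$ with probability at least $2/3$, has $q\ge(1/6-o(1))V$.
\end{lemm}

The proof adds a second sink that cannot be told from the first, in the spirit
of G\"o\"os and Rubinstein~\cite{GR}.

\begin{proof}
We may assume that the algorithm is deterministic and stops after at most $q$
queries on every input. Take two more independent uniform vertices $\rho,\tau'$,
and put
\[
f=\pi(0,\tau)+\pi(\rho,\tau')+Z,\qquad f'=\pi(0,\tau')+\pi(\rho,\tau)+Z .
\]
A fixed edge lies on $\pi(\rho,\tau')$ with probability $1/V$. So the run on $f$
differs from the run on $\pi(0,\tau)+Z$ with probability at most $q/V$, and it
outputs $\tau$ with probability at least $2/3-q/V$. By symmetry, the run on $f'$
outputs $\tau'$ with at least this probability.

The difference $f-f'$ is the flow of a closed walk of length at most $4h$. Sort
its steps by direction, using at most $16h^2$ exchanges of consecutive steps.
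Each exchange changes the flow by some $\pm\partial Q$, and the sorted walk has
zero flow. Hence, for fixed $\tau,\rho,\tau'$, passing from $f$ to $f'$ amounts
to shifting $(c_Q)$ by an integer vector of $\ell_1$-norm at most $16h^2$. The
total variation distance between the two distributions is at most $8/h$.

So the run on $f$ also outputs $\tau'$ with probability at least $2/3-q/V-8/h$.
Since $\tau=\tau'$ has probability $1/V$, we get $4/3-2q/V-8/h\le1+1/V$.
\end{proof}

\section{Programs with One Register}

A \emph{program} has two real inputs $x,y$ and one real register $r$. It is a
sequence of instructions of the forms
\[
r\leftarrow r\pm x,\qquad r\leftarrow r\pm y,\qquad r\leftarrow g(r),
\]
where $g$ is an increasing piecewise linear bijection of $\R$ with finitely many
breakpoints. We write $|P|$ for the length of a program $P$. Inverting the
instructions and reversing their order gives a program $P^{-1}$.

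Call a real number \emph{safe} if its distance from $\Z$ is at least $1/20$.
Given $N$, let $\Omega$ be the set of inputs for which $x$ and $y$ are safe and
$|x|,|y|\le50N$.

\begin{defi}
A program \emph{adds} the function $a:\Omega\to\R$ if it takes $r$ to $r+a(x,y)$
whenever $(x,y)\in\Omega$ and $|r|\le1$. It \emph{computes} a coloring $\chi$ of
size $N$ if it adds $\chi(\lfloor x\rfloor,\lfloor y\rfloor)$.
\end{defi}

The empty program adds $0$. If we can add $a$, then with one more instruction we
can add $a\pm x$, $a\pm y$, or $a$ plus a constant. The next lemma lets these
monotone programs look up arbitrary tables. A \emph{table} is a function
$\phi:\R\to\R$ that is constant on each $[i,i+1)$, $i\in\Z$, and has finitely many
jumps.

\begin{lemm}\label{lookup}
Let $P$ add a function $a$ with safe values, let $Q$ add a function $b$ with
$|b|\le M$, where $M\ge1$, and let $\phi$ be a table. Suppose that either
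\begin{enumerate}
\item $|\phi|\le M$, or
\item $P$ is the single instruction $r\leftarrow r+x$ or $r\leftarrow r+y$, and
every jump of $\phi$ has absolute value at most $M$.
\end{enumerate}
Then a program of length $|Q|+2|P|+3$ adds $b+\phi(a)$. Its three new maps have
slopes between $1/(200M)$ and $200M$, and at most two breakpoints for each jump
of $\phi$.
\end{lemm}

\begin{proof}
Let $B=200M$. Obtain $\tilde\phi$ from $\phi$ by replacing the jump at each
integer $i$ with a linear ramp on $[i-1/40,i+1/40]$. The slopes of $\tilde\phi$
are at most $40M$ in absolute value, so
\begin{equation}\label{gdef}
g(v)=v+\tilde\phi(v)/B
\end{equation}
has slopes in $[4/5,6/5]$. The program is
\[
Q;\quad r\leftarrow r/B;\quad P;\quad r\leftarrow g(r);\quad P^{-1};\quad
r\leftarrow Br .
\]
Start from $r_0$ with $|r_0|\le1$. The division leaves $r_1=(r_0+b)/B$, and
$|r_1|\le1/100$. Then $P$ produces $a+r_1$. This number has the same integer part
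as $a$ and lies outside the ramps, so $g$ turns it into $a+r_1+\phi(a)/B$. Next,
$P^{-1}$ subtracts $a$. In the first case this holds because
$|r_1+\phi(a)/B|\le1$, and in the second it holds for any content of the register.
The last instruction gives $r_0+b+\phi(a)$.
\end{proof}

If $a$ is integer valued, we apply the lemma to $a+1/2$, which is safe. We do this
below without comment. Tables are taken to be constant beyond the range in which
they are used.

\begin{lemm}\label{circuit}
Suppose that a coloring of size $N=2^{O(s)}$ is computed on $[-50N,50N]^2$ by a
circuit of size $O(s)$. In time $2^{O(\sqrt s)}$ we can write down a program that
computes it, with all breakpoints listed. On $\Omega$, starting from $r=0$, its
register stays below $2^{O(s)}$ in absolute value.
\end{lemm}

\begin{proof}
Add the same integer to $x$ and $y$ to make them positive. We may assume that the
circuit reads the binary expansions of the resulting integer parts, and that its
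gates have fan-in two. Let $q=\lceil\sqrt s\,\rceil$. Split each expansion into
blocks of $q$ bits, most significant first. Split the gates, in topological
order, into blocks of at most $q$. This gives blocks $W_1,\dots,W_{O(q)}$, each
read as an integer in $[0,2^q)$. We show that $W_p$ is added by a program of length
$\ell_p=2^{O(p)}$ whose tables have $2^{O(q)}$ jumps. Throughout, $M=2^{O(s)}$.

Consider first the blocks of an input. Let $\rho$ be what remains of the shifted
input after its earlier blocks, with their place values, have been subtracted. It
differs from the input by an integer, so it is safe. If the next block has place
value $\omega$, that block equals $\lfloor\rho/\omega\rfloor$ and the next
remainder equals $\rho-\omega\lfloor\rho/\omega\rfloor$. Lemma~\ref{lookup} gives
both, using tables with at most $2^q$ jumps. The length grows by a constant factor
per block.

A block $W_p$ of gates depends on at most $2q$ bits of earlier blocks. Pack these
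bits into an integer $a<2^{2q}$. Then $a=\sum_{p'<p}\phi_{p'}(W_{p'})$ and
$W_p=\phi(a)$ for suitable tables, which we fill in by exhaustive evaluation.
Lemma~\ref{lookup} gives $\ell_p=O(\sum_{p'<p}\ell_{p'})$, and so
$\ell_p=2^{O(p)}$. The color is obtained from the output bits in the same way.

Each subprogram starts from a register of absolute value at most $1$, or retraces
such a run backwards. All quantities added are at most $2^{O(s)}$ in absolute
value. This bounds the register.
\end{proof}

\section{Envy-Free Cake Cutting and Programs}

\subsection{Types and envy-free divisions}

There are $k$ types and $n$ players, of whom $n_t\ge1$ have type $t$. Type $t$
values the cake by a probability measure $\mu_t$ with a bounded density. We write
$F_t(x)=\mu_t([0,x])$. A \emph{division} consists of cuts
$0=x_0\le x_1\le\dots\le x_n=1$ and a bijection between players and pieces. It is
\emph{$\epsilon$-envy-free} if no player values another piece more than $\epsilon$
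above her own, and \emph{envy-free} if this holds with $\epsilon=0$. We consider
three forms of input.
\begin{itemize}
\item \emph{Explicit model.} The densities are constant on each of $m$ segments,
and all the data are rational. The input has length $L$ and lists the players one
by one.
\item \emph{Polynomial time model.} Each $F_t$ is given by an algorithm that
evaluates it to any number of bits in polynomial time. The densities are promised
to be at most $K$. Both $K$ and $\epsilon$ are written in binary.
\item \emph{Oracle model.} The densities are at most $K$. A value query returns
$F_t(x)$. A cut query returns the least $x$ at which $F_t$ takes a given value.
\end{itemize}

\subsection{Running a program on the cake}

\begin{lemm}\label{cake}
Let a program of length $\ell\ge1$, with slopes at most $\Lambda\ge1$, compute a
coloring of size $N$. Let $R\ge300N$ be an integer such that on $\Omega$, starting
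from $r=0$, the register stays in $[-R+1,R-1]$. Then there is an instance with
three types, $O(\ell)$ players and densities at most $3$, and there is an
$\epsilon=\Theta\big(1/(\ell^4\Lambda^\ell R)\big)$, such that the values of the
pieces in any $\epsilon$-envy-free division determine a fully colored square.
\end{lemm}

\begin{proof}
We work with unnormalized measures on a cake $[0,nU]$, and rescale at the end.
The types are $0,1,2$. Put
\[
D=20N,\qquad H=20R,\qquad \Delta=3R+nH,\qquad U=3n(4\Delta+1),\qquad
\delta=\frac1{400(\ell+1)\Lambda^\ell}.
\]

\emph{Slots.} The cake consists of $n$ \emph{slots} of length $U$. Each slot is a
\emph{sensor} or a \emph{ruler} of one of the three types. Rulers are grouped into
\emph{words}, and each word carries a nondecreasing map $g$. There are five kinds
of words:
\[
\begin{array}{l|ccccc}
\text{types of the rulers}&1,2,0&1,2,1,0&2,1,2,0&2,0&1,0\\ \hline
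\text{intended effect on } r&g(r)&g(r)+x&g(r)+y&g(r)-x&g(r)-y
\end{array}
\]
A \emph{reset} is one ruler of type $0$ followed by a word of the first kind with
$g=0$.

For each $\lambda\in\{0,\frac19,\dots,\frac89\}$ we lay out a \emph{stage}. It
begins with a reset. Then come $\ell$ words that execute the program on the inputs
$(x+\lambda,y+\lambda)$, where the words that add or subtract an input use
$g(r)=r\pm\lambda$. Then come a word of the first kind with $g(r)=4Dr$, and a
sensor. After the nine stages we put one more reset. Thus $n=O(\ell)$. We let
$n_t$ be the number of rulers of type $t$, plus three.

\emph{Measures.} For $0\le j\le n$ and each type $t$ we define a nondecreasing map
$G_{j,t}:\R\to\R$. It is the identity, except in two cases.

If slot $j+1$ begins a word with map $g$, then $G_{j,1}=G_{j,2}=\hat g$. Here
$\hat g(z)$ is $g(z)$ truncated to $[-R,R]$ when $|z|\le2R$. It equals $z$ when
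$|z|\ge3R$, and it is linear in between.

If slot $j+1$ is a sensor, then $G_{j,t}(z)=z+d_t(z)$. Here $d_0=0$, while $d_1$
and $d_2$ vanish outside $[-4D,12D]$ and interpolate linearly between the values
\[
\begin{array}{c|ccccc}
z&-4D&0&4D&8D&12D\\ \hline
d_1&0&D&-D&0&0\\
d_2&0&D&0&-D&0
\end{array}
\]
The differences $d_t-d_{t'}$ are $1$-Lipschitz and at most $D$ in absolute value.
At $z=4Dc$, for $c\in\{0,1,2\}$, we have $d_t-d_c=D$ for both $t\ne c$.

In both cases slot $j$ is a ruler of type $0$, and $G_{j,0}$ is the identity. Also
$|G_{j,t}(z)-z|\le3R$ everywhere.

Let $h_{j,t}$ count the rulers of types other than $t$ among the first $j$ slots.
At the points $jU+z$ of the cake with $|z|\le U/3$, set
\[
F_t(jU+z)=jU+G_{j,t}(z)-H\,h_{j,t}.
\]
Interpolate linearly on the middle third of each slot. Each $F_t$ is continuous
and nondecreasing, $F_0$ is strictly increasing, and $|F_t(v)-v|\le\Delta$.

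Fix a division with envy at most $\delta$ in these units.

\emph{Step 1: the pieces follow the slots.} The value of a piece differs from its
length by at most $2\Delta$. So any two pieces differ in length by at most
$4\Delta+1$. Hence cut $j$ lies at $jU+z_j$ with $|z_j|\le U/3$, and $z_0=z_n=0$.
Type $t$ values piece $j$ at $U+\val_t(j)$, where
\[
\val_t(j)=G_{j,t}(z_j)-G_{j-1,t}(z_{j-1})-H(h_{j,t}-h_{j-1,t}).
\]
Let $\theta_t=\max_j\val_t(j)$. If a player of type $t$ receives piece $j$, we say
that $t$ \emph{owns} slot $j$. In that case
\begin{equation}\label{own}
\theta_t-\delta\le\val_t(j)\le\theta_t,\qquad
\val_t(j)-\val_{t'}(j)\ge\theta_t-\theta_{t'}-\delta\quad\text{for all }t'.
\end{equation}

\emph{Step 2: each type owns its rulers and three sensors.} On a ruler of type
$t'\ne t$ we have $\val_t-\val_{t'}\le12R-H=-8R$. On a sensor we have
$\val_t-\val_{t'}\le D$.

Suppose that two consecutive numbers in the sorted list of the $\theta_t$ differ
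by more than $D+1$. Let $T$ be the set of types below this gap. By (\ref{own}), no
type outside $T$ owns a sensor, or a ruler whose type is in $T$. So the types in
$T$ own all their rulers and all nine sensors. This is more slots than they have
players.

Therefore $\max\theta_t-\min\theta_t\le2D+2$. By (\ref{own}) again, each ruler is
owned by its own type. Each type is left with three sensors.

\emph{Step 3: the sum $\sigma=\theta_0+\theta_1+\theta_2$ lies in $[0,3\delta]$.}
Add up (\ref{own}) over the rulers $t_1,\dots,t_p$ of a word. If $z$ and $z'$ are
the offsets of the cuts at its two ends, then
\begin{equation}\label{word}
-p\delta\le z'-\hat g(z)-(\theta_{t_1}+\dots+\theta_{t_p})\le0 .
\end{equation}
Suppose that $\sigma\ge0$. Then $\theta_t-\delta\ge-(2D+3)$ for all $t$. We claim
that every word starts at an offset of at least $-2R$. This holds for the first
word, which follows a single ruler. If $z\ge-2R$, then $\hat g(z)\ge-R$. The next
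word starts at most six slots later, and at most one of these slots is a sensor.
So it starts at an offset of at least $-R-6(2D+3)-D\ge-2R$, as claimed. The last
word has $g=0$, so $\hat g(z)\ge0$ there, and (\ref{word}) gives
$0=z_n\ge\sigma-3\delta$.

Thus $\sigma\le3\delta$ in every case, and $\theta_t\le2D+3$ for all $t$. The same
induction now shows that every word starts at an offset of at most $2R$. The last
word gives $0=z_n\le\sigma$. In particular, both bounds on the offsets hold.

\emph{Step 4: the stages compute colors.} Put $x=\theta_1$ and $y=\theta_2$. The
sums of the $\theta_t$ over the five kinds of words are $\sigma$, $\sigma+x$,
$\sigma+y$, $\sigma-x$ and $\sigma-y$. By (\ref{word}), each word has its intended
effect on the offset, up to truncation and an error of at most $4\delta$.

Call a stage \emph{good} if $x+\lambda$ and $y+\lambda$ are safe. Since
$2/20<1/9$, at most two stages are not good. In a good stage the inputs lie in
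$\Omega$, because $2D+4\le50N$. The truncation does not affect the exact run of the
program, and it is $1$-Lipschitz. After the reset and the $\ell$ program words, the
offset is therefore within $4\delta(\ell+1)\Lambda^\ell=1/100$ of the color
\[
c=\chi(\lfloor x+\lambda\rfloor,\lfloor y+\lambda\rfloor).
\]
The sensor then starts within $D/25+1$ of $4Dc$. On this sensor,
\begin{equation}\label{sense}
\val_c-\val_t\ge D-D/25-1\ge18N\qquad\text{for }t\ne c.
\end{equation}

\emph{Step 5: all three colors appear.} Each type owns the sensor of at least one
good stage. Take a type $t$ with the largest $\theta_t$, and such a stage. By
(\ref{own}) and (\ref{sense}), the color of this stage is $t$. If $t=1$ this gives
$x<N$, and if $t=2$ it gives $y<N$. If $t=0$ it gives $x,y>-1$, so that
$\theta_0<3$. In all cases $\max\theta_t\le4N$. Since $\sigma\ge0$, it follows that
$\min\theta_t\ge-8N$.

The $\theta_t$ thus differ by at most $12N$. By (\ref{own}) and (\ref{sense}), the
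sensor of every good stage is owned by the type equal to its color. So all three
colors occur in good stages. The unit square with lower left corner
$(\lfloor x\rfloor,\lfloor y\rfloor)$ is fully colored.

\emph{Rescaling.} Each measure has total mass at most $nU=O(\ell^3R)$. Normalize
the measures and take $\epsilon=\delta/(nU)$. Finally, use the average of the
three normalized distribution functions as the coordinate on the cake. This
average is strictly increasing and piecewise linear. The cake becomes $[0,1]$, and
the densities are piecewise constant and at most $3$.
\end{proof}

\section{Complexity of Cake Cutting with Three Types}

We now apply Lemma~\ref{cake} to three programs, one for each model.

\begin{theo}\label{explicit}
An END-OF-LINE instance of size $s$ reduces, in time $2^{O(\sqrt s)}$, to finding
an envy-free division in the explicit model with three types. Hence an algorithm
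for the latter problem with running time $L^{o(\log L)}$ would solve END-OF-LINE in
time $2^{o(s)}$. Under the exponential time hypothesis for PPAD, the problem
requires time $L^{\log L/\mathrm{poly}(\log\log L)}$.
\end{theo}

\begin{proof}
Combine Lemmas~\ref{eolcolor}, \ref{circuit} and~\ref{cake}. The instance has
$2^{O(\sqrt s)}$ players and segments, and its numbers have $\mathrm{poly}(s)$
bits. So $L=2^{O(\sqrt s)}$, and the instance can be written down within this time.
An envy-free division is $\epsilon$-envy-free. It therefore gives a fully colored
square, and hence a solution of END-OF-LINE.
\end{proof}

\begin{theo}\label{ppad}
In the polynomial time model, finding an $\epsilon$-envy-free division is
PPAD-complete for three types, $K=3$ and a constant number of players.
\end{theo}

\begin{proof}
Membership follows from the reduction to Sperner's lemma in~\cite{DQS}. For
hardness, take the coloring of Lemma~\ref{eolcolor}. Two applications of
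Lemma~\ref{lookup}, with $M=O(N^2)$, add the integer
$\lfloor x\rfloor+101N\lfloor y\rfloor$. On $\Omega$ this integer determines
$\lfloor x\rfloor$ and $\lfloor y\rfloor$, so a third application adds the color.

This program has constant length, and $\Lambda,R=O(N^2)$. Lemma~\ref{cake} gives a
constant number of players and $\epsilon=2^{-O(s)}$. The tables are exponentially
long, but each entry is computable in polynomial time. So the maps (\ref{gdef}) can
be evaluated in polynomial time. Their inverses and the final change of coordinate
are evaluated by binary search. From a division we compute $\theta_1,\theta_2$
approximately and test the few unit squares near that point.
\end{proof}

\begin{theo}\label{oracle}
There are constants $n_0$ and $c$ for which the following holds in the oracle
model with three types and $K=3$. For any number of players, $O(1/\epsilon)$ value
queries suffice to find an $\epsilon$-envy-free division. For $n_0$ players, every
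randomized algorithm that succeeds with probability $2/3$ needs
$\Omega\big(1/(\epsilon\log^c(1/\epsilon))\big)$ value and cut queries.
\end{theo}

\begin{proof}
The upper bound is standard (see~\cite{BN}). Evaluate each $F_t$ on a grid of mesh
at most $\epsilon/12$ and interpolate linearly. This changes $F_t$ by at most
$\epsilon/4$, so an envy-free division for the interpolated measures is
$\epsilon$-envy-free.

For the lower bound we draw the flow $f=\pi(0,\tau)+Z$ of Lemma~\ref{sink} in the
plane. Identify the vertices of the hypercube with $0,\dots,V-1$. For
$0\le\kappa<h$, let $f(v,\kappa)$ be the flow that leaves $v$ along its edge in
direction $\kappa$. Then $|f(v,\kappa)|\le h^4$. Put
\[
e(v,\kappa)=\mathbf 1[v=0]-\sum_{\kappa'<\kappa}f(v,\kappa')
\qquad(0\le\kappa\le h),
\]
so that $e(v,h)=\mathbf 1[v=\tau]$.

\emph{The grid flow.} Its side is $N_0=2hV$, and vertex $v$ uses row $v$. Write a
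column as $a=2\kappa V+p$ with $0\le p<2V$, and call it \emph{active} if $p<V$. If
it is active and bit $\kappa$ of $p$ is $0$, it carries $f(p,\kappa)$ from row $p$
up to row $p+2^\kappa$. The only other vertical flow is $\alpha(0,0)=1$.

For $1\le a<N_0$ and $0\le v<V$, let $\beta(a,v)=e(v,\kappa+1)$ if the edge of $v$
in direction $\kappa$ is drawn to the left of column $a$. Otherwise let
$\beta(a,v)=e(v,\kappa)$. All other horizontal arcs carry $0$. At each end of each
drawn edge, the change in the horizontal flow cancels the vertical flow. So the
only unbalanced node with $a,b\ge0$ is $(N_0-1,\tau)$.

The capacity is $C=h^5+1$. Apply Lemma~\ref{color} with $w=13C$. We get a coloring
of size $N=Vh^{O(1)}$ in which every fully colored square reveals $\tau$.

\emph{The program.} On active columns put $p_0(a)=p$ and $p_1(a)=p+2^\kappa$.
Consecutive runs of active columns are separated by $V$ inactive ones. So $p_0$ and
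$p_1$ extend to integer functions on $\Z$ that change by at most $1$ from one column
to the next and are constant on either side of the grid. Let $i=\lfloor x\rfloor$,
$j=\lfloor y\rfloor$, $a=\lfloor i/w\rfloor$ and $b=\lfloor j/w\rfloor$. Take
$\kappa=0$ for columns outside the grid. The color is a fixed function of the
following data.
\begin{enumerate}
\item The numbers $i\bmod w$ and $\kappa$, the flow of the edge drawn in column $a$
(if any), whether the column is active, and which of $a<0$, $a=0$, $a\ge N_0$ hold.
These form a table applied to $x$.
\item The number $j\bmod w$, and which of $b<0$, $b=0$, $b\ge V$ hold. These form a
table applied to $y$.
\item The signs of $b-p_0(a)$ and $b-p_1(a)$. These are tables applied to
$y-wp_0(a)$ and $y-wp_1(a)$.
\item For $0\le b<V$, bit $\kappa$ of $b$ and the numbers $e(b,\kappa)$ and
$e(b,\kappa+1)$. These form a table applied to $wb+\kappa$, since $\kappa<w$.
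\end{enumerate}
Indeed, the signs tell which vertical arcs at $(a,b)$ carry the drawn edge. In an
active column, the edge of $b$ in direction $\kappa$ lies to the left exactly when
$b<p_\gamma(a)$, where $\gamma$ is bit $\kappa$ of $b$. In an inactive column it
always lies to the left.

The arguments in the last two items are added using the second case of
Lemma~\ref{lookup}, because $wp_\gamma(a)$ and $wb$ are tables of $x$ and $y$ with
jumps of at most $w$. The data take $h^{O(1)}$ values in all. Using the first case
of the lemma, we pack them into one integer and then look up the color. Every
application has $M=h^{O(1)}$. The program has constant length, with
$\Lambda=h^{O(1)}$ and $R=Vh^{O(1)}$. Lemma~\ref{cake} gives an instance with a
constant number $n_0$ of players and $\epsilon=1/(Vh^{O(1)})$.

\emph{Simulating the queries.} Only the tables in items 1 and 4 depend on $f$, and
each of their entries depends on at most $h$ edges. These tables enter the instance
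through maps (\ref{gdef}) and their inverses, which are within $1/200$ of the
identity. A value of such a map depends on $O(1)$ entries. The total masses, and
the $F_t$ outside the neighborhoods where these maps are used, do not depend on
$f$.

In such a neighborhood, the final coordinate on the cake is an affine function of
$c_0z+c_1\hat g(z)$, for known positive $c_0,c_1$ with $c_1/c_0=O(1)$. So the
coordinate locates $z$ to within $O(1)$, and $O(1)$ entries then determine $z$
exactly. Hence each value or cut query is answered with $O(h)$ queries to $f$.

From a division, $O(1)$ further value queries give $\theta_1,\theta_2$, and hence
$\tau$. By Lemma~\ref{sink}, the algorithm makes $\Omega(V/h)$ queries. For a given
$\epsilon$, take the largest $h$ whose instance allows it.
\end{proof}

\section{A Quasi-Polynomial Algorithm for Few Types}

We turn to upper bounds. Suppose for now that all densities are positive. Extend
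each $F_t$ to an increasing bijection of $\R$, with slope $1$ outside $[0,1]$. For
$u\in\R^k$ define
\[
T_u(x)=\min_t F_t^{-1}\big(F_t(x)+u_t\big),\qquad x_j(u)=T_u^j(0).
\]
Thus a piece starting at $x$ ends as soon as some type $t$ values it at $u_t$. Call
piece $j$ \emph{tight} for $t$ if $F_t(x_j(u))-F_t(x_{j-1}(u))=u_t$. Every piece is
tight for some type.

\begin{lemm}\label{levels}
A division is envy-free if and only if, for some $u$ with $x_n(u)=1$, its cuts are
the $x_j(u)$ and each piece goes to a player for whose type it is tight.
\end{lemm}

\begin{proof}
In an envy-free division, let $u_t$ be the largest value of a piece to type $t$.
Each piece is worth at most $u_t$ to every type $t$, with equality for the type that
receives it. So $x_j=T_u(x_{j-1})$. Conversely, $x_n(u)=1$ forces all $u_t>0$, and
then the $x_j(u)$ increase. No piece is worth more than $u_t$ to type $t$, and each
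player of that type receives exactly $u_t$.
\end{proof}

To allow zero densities we use a rounding step of the kind given in~\cite{GHS}.

\begin{lemm}\label{round}
There is a polynomial $p$ such that, in the explicit model, a $2^{-p(L)}$-envy-free
division can be turned into an envy-free one in polynomial time.
\end{lemm}
The proof is in Appendix A.2.

\begin{theo}\label{quasi}
In the explicit model with $n\ge2$ players, an envy-free division can be found in
time $(nm)^{O(k\log n)}\,\mathrm{poly}(L)$. If the densities are positive, then
within the same time we can maximize any given linear function of the players'
utilities over all envy-free divisions.
\end{theo}

A \emph{cell} is a nonempty subset of $\R^k$ defined by linear equations and strict
linear inequalities. To \emph{split} a cell by $q$ affine functions is to partition
it according to their signs. This produces at most $(2q+1)^k$ cells. They can be
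listed by adding one function at a time and testing for emptiness by linear
programming.

Let $g_u:\R\to\R$ be a family of increasing bijections. A \emph{chart} of size $r$
for $g_u$ on a cell consists of affine functions $b_1(u)<\dots<b_r(u)$ and, for each
of the $r+1$ intervals that they determine, a formula $g_u(x)=ax+c(u)$. Here $a>0$
is a constant and $c$ is affine. The inequalities and the formulas must hold
throughout the cell.

\begin{lemm}\label{chart}
\begin{enumerate}
\item We can split $\R^k$ by $(km)^{O(1)}$ functions so that on each cell $T_u$ has a
chart of size at most $r_0=(km)^{O(1)}$.
\item If $g_u$ and $g'_u$ have charts of sizes $r$ and $r'$ on a cell, we can split it
by $rr'$ functions so that on each part $g'_u\circ g_u$ has a chart of size at most
$r+r'$.
\end{enumerate}
\end{lemm}

\begin{proof}
Count the two rays outside $[0,1]$ as segments. Fix a type $t$, a segment for $x$
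and a segment for $x'$. The equation $F_t(x')=F_t(x)+u_t$ then defines a line
$x'=ax+c(u)$ with $a>0$ constant and $c$ affine. Collect the following values of
$x$: the ends of the segments, the points at which the height of one of the lines is
an end of a segment, and the points at which two nonparallel lines meet. All are
affine in $u$. Split by their pairwise differences, and by the differences of the
intercepts of parallel lines. On each cell the order of the collected points is
fixed. Between two consecutive ones, the line that applies to each type is fixed,
and so is the lowest of these lines. This gives a chart for $T_u$.

For the second part, let the breakpoints of the two charts be $b_i$ and $b'_j$. Split
by the affine functions $g_u(b_i(u))-b'_j(u)$. Since $g_u$ is increasing, each $b'_j$
has exactly one preimage. On each part the position of this preimage among the $b_i$
is fixed, so the preimage is affine in $u$. The $b_i$ and these preimages, with
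repetitions removed, are the breakpoints of a chart for the composition.
\end{proof}

\begin{algo}
\begin{enumerate}
\item Split $\R^k$ to obtain a chart for $T_u$ on each cell.
\item For $i=1,\dots,\lceil\log_2n\rceil$, do the following in each cell. For every
$j$ with $2^{i-1}<j\le\min(2^i,n)$, write
$T_u^j=T_u^{j-2^{i-1}}\circ T_u^{2^{i-1}}$. Split by the functions that
Lemma~\ref{chart} gives for all these $j$ together, and record the new charts.
\item Split each cell by the breakpoints of its charts, to locate $0$ in each chart.
Now every $x_j(u)$ is affine. Split again to locate each $x_j(u)$ among the segments.
Split once more to decide whether $x_n(u)=1$ and which pieces are tight for which
types.
\item In each cell with $x_n(u)=1$, look for a perfect matching between the players
and the pieces that are tight for their types. If there is one, output it together
with the cuts at a point of the cell.
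\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{quasi}]
Suppose first that the densities are positive. By Lemma~\ref{levels}, the cells
accepted in step 4 describe exactly the envy-free divisions. At least one such
division exists~\cite{Str80}. The set of envy-free divisions is closed, and a player
of type $t$ has utility $u_t$. So a linear objective is maximized by solving one
linear program over the closure of each accepted cell.

By induction the chart of $T_u^j$ has size at most $jr_0$. Each round of step 2
therefore splits a cell by at most $n(nr_0)^2$ functions. Since $k\le n$, every round
of splitting multiplies the number of cells by at most $(nm)^{O(k)}$. There are
$O(\log n)$ rounds. Every formula is a composition of at most $n$ of the original
lines. Every breakpoint is the preimage of an original breakpoint under such a
composition. So all numbers have $\mathrm{poly}(L)$ bits, and the time bound follows.

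If some densities vanish, mix each $\mu_t$ with the uniform measure, giving the latter
weight $2^{-p(L)-1}$. An envy-free division for the mixtures is
$2^{-p(L)}$-envy-free for the original measures. Now apply Lemma~\ref{round}.
\end{proof}

With two types, the condition $x_n(u)=1$ leaves one free parameter, and binary search
can replace the subdivision.

\begin{theo}\label{two}
With two types, an $\epsilon$-envy-free division can be found with
$\mathrm{poly}(n,\log(K/\epsilon))$ value queries and steps. In the explicit model, an
envy-free division can be found in polynomial time.
\end{theo}
The proof is in Appendix A.3.

\section{Discussion and Conclusion}

In each of the three models, connected envy-free cake cutting with additive utilities
becomes hard at three types. The bound in the oracle model is unconditional. The lower
bound in the explicit model rests on a complexity assumption. It shows that the factor
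$\log n$ in the exponent of Theorem~\ref{quasi} is essentially necessary, but we have
not shown that the exponent must grow like the product $k\log n$. We have also not
tried to minimize the number of players in Theorems~\ref{ppad} and~\ref{oracle}. By
the results of~\cite{FHLT,MS}, at least six are needed.

\appendix
\section*{Appendix}

\subsection*{A.1 Proof of Lemma~\ref{color}}

For a node $(a,b)$ with $a,b\ge0$, and for $\xi,\eta\in[0,1]$, put
\[
\Phi_{a,b}(\xi,\eta)=\alpha(a,b)\,\xi-\beta(a,b)\,\eta
+\big(\alpha(a,b+1)-\alpha(a,b)\big)\,\xi\eta .
\]
For $i,j\ge0$, evaluate $\Phi_{a,b}$ at $\xi=(i\bmod w)/w$ and $\eta=(j\bmod w)/w$. Give
$(i,j)$ the color $c$ if the fractional part of the result lies in $[c/3,(c+1)/3)$.
Color the other points as in the statement.

We have $\Phi_{a,b}=0$ when $a\ge N_0$ or $b\ge N_0$. Outside the quadrant $i,j\ge0$,
color $1$ occurs only where $i<w$, color $2$ only where $j<0$, and color $0$ nowhere.
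So $\chi$ has size $wN_0$.

Modulo $1$ we always have $\Phi_{a,b}(\xi,1)\equiv\Phi_{a,b+1}(\xi,0)$. If $(a,b)$ is
balanced, we also have
\[
\Phi_{a,b}(1,\eta)=\alpha(a,b)-\beta(a+1,b)\,\eta\equiv\Phi_{a+1,b}(0,\eta).
\]
At the four corners $\Phi_{a,b}$ is an integer. So at a balanced node the one function
$\Phi_{a,b}$ gives the colors on the whole closed square of side $w$. Its partial
derivatives are at most $C$ and $3C$ in absolute value. Over a unit square it therefore
varies by at most $4C/w<1/3$, and three colors cannot occur.

It remains to check the unit squares with a corner outside the quadrant. Those with no
corner in the quadrant miss color $0$. The points $(0,j)$ with $j\ge0$ have color $0$, so
the squares between columns $-1$ and $0$ miss color $2$. Along row $0$ the color is $0$
for $0\le3i<w$, then $1$ for $w\le3i<2w$, then $2$ for $2w\le3i<3w$, and $0$ afterwards.
Consider the square between rows $-1$ and $0$ with left column $i\ge0$. It misses color
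$2$ if $3(i+1)<2w$, and it misses color $1$ if $3i\ge2w$. In the one remaining position
it misses color $0$. \qed

\subsection*{A.2 Proof of Lemma~\ref{round}}

Keep the assignment of the pieces, and for each cut fix a segment that contains it. The
values of the pieces are then affine functions of the cuts. Consider the linear program
that minimizes $\eta\ge0$, subject to the cuts being ordered and lying in their segments,
and every envy being at most $\eta$. Its size is bounded by a polynomial in $L$ that does
not depend on the given division. So for a suitable $p$ its optimum is either $0$ or
greater than $2^{-p(L)}$. The given division excludes the second case, and an optimal
solution is envy-free. \qed

\subsection*{A.3 Proof of Theorem~\ref{two}}

Assume $\epsilon\le1$. Mix both measures with the uniform measure, giving it weight
$\delta=\epsilon/4$. The densities now lie in $[\delta,K]$, and it suffices to find an
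$\epsilon/2$-envy-free division for the mixtures.

The map $T_u(x)$ is nondecreasing in $x$ and $u$. It is $(K/\delta)$-Lipschitz in $x$,
and $(1/\delta)$-Lipschitz in $u$ for the maximum norm. So each $x_j(u)$ is nondecreasing
and $\Lambda$-Lipschitz, where $\Lambda=n(K/\delta)^n$.

For $\lambda\in[-1,1]$ consider $u=(s+\lambda,s-\lambda)$. As a function of $s$, $x_n$
increases at a rate of at least $1/K$. So $x_n=1$ for a unique $s=s(\lambda)$, and
$|\lambda|<s(\lambda)\le|\lambda|+1$. Monotonicity in $u$ gives
$|s(\lambda)-s(\lambda')|\le|\lambda-\lambda'|$. Hence the cuts are $2\Lambda$-Lipschitz
in $\lambda$. We compute them by binary search on $s$, inverting the $F_t$ by binary
search as well. Accuracy $\epsilon/(100K)$ costs $\mathrm{poly}(n,\log(K/\epsilon))$
queries and steps.

In a computed division, call a piece \emph{good} for a type if its value is within
$\epsilon/4$ of the largest. A piece that is tight for a type in the exact division is
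good for that type, with room to spare for evaluation errors. So every piece is good for
some type. It follows that at least $n_1$ pieces are good for type $1$, or at least $n_2$
are good for type $2$. At $\lambda=-1$ we have $u_2>2$, so every piece is tight for type
$1$. Likewise, at $\lambda=1$ every piece is tight for type $2$.

Bisection now finds $\lambda^-$ and $\lambda^+$ within $\epsilon/(200K\Lambda)$ of each
other, with at least $n_1$ pieces good for type $1$ at $\lambda^-$ and at least $n_2$ good
for type $2$ at $\lambda^+$. The cuts of the two computed divisions differ by at most
$3\epsilon/(100K)$. Take the division at $\lambda^-$, and call a piece \emph{acceptable}
to a type if its value is within $\epsilon/2$ of the largest. Every piece is acceptable to
some type, at least $n_1$ are acceptable to type $1$, and at least $n_2$ to type $2$. So at
most $n_t$ pieces are acceptable only to type $t$. Give those pieces to type $t$, and use
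the others to complete both counts. This division is $\epsilon/2$-envy-free for the
mixtures.

In the explicit model, take $\epsilon=2^{-p(L)}$ and apply Lemma~\ref{round}. \qed

\end{document}
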